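\documentclass{article}
\usepackage{cite}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\qed}{\hfill\ensuremath{\Box}}
\newenvironment{proof}{\par\noindent\emph{Proof. }}{\qed\par\medskip}

\newcommand{\Propagate}{\ensuremath{\mathsf{Propagate}}}
\newcommand{\Relax}{\ensuremath{\mathsf{Relax}}}
\newcommand{\Solve}{\ensuremath{\mathsf{Solve}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ins}{\mathrm{ins}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\sub}{\mathrm{sub}}

\title{Approximate Regular Expression Matching\\ with Unrestricted Distances and Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximate regular expression matching asks for the cost of a cheapest alignment between a string $Q$ of length $n$ and any string specified by a regular expression $R$ of length $m$. For general expressions, the $O(nm)$ time bound of Myers and Miller from 1989 has been improved only when this cost is a small integer. We remove that restriction. On a unit-cost RAM with $w$-bit words, and for any constant $\varepsilon>0$, we solve the problem in
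\begin{equation*}
\begin{cases}
O\big(nm\frac{(\log\log n)^3}{\log^2 n}+n\big) \text{ time} & \text{and $O(mn^{\varepsilon})$ space, or}\\[2pt]
O\big(nm\frac{\log^4 w}{w}+n\log w+mw^{O(1)}\big) \text{ time} & \text{and $O(m)$ space.}
\end{cases}
\end{equation*}
The bounds hold for edit distance over any alphabet and for arbitrary nonnegative real costs over an alphabet of constant size, however large the answer is. The first bound is within a factor $O((\log\log n)^2)$ of the best one known for exact matching. It is new even when $R$ is a single string, where it improves the $O(n^2/\log n)$ bound for unrestricted scoring matrices by almost a factor $\log n$.
\end{abstract}

\section{Introduction}
Matching against a regular expression must often tolerate errors. A biological motif has to be found in a mutated sequence, or a noisy record has to be compared with the format it should obey. Errors are measured by alignments. An \emph{alignment} of strings $Z$ and $Q$ over an alphabet $\Sigma$ pairs some characters of $Z$ with characters of $Q$, preserving their order. A pair $(\beta,\alpha)$ costs $\sub(\beta,\alpha)$, an unpaired character $\beta$ of $Z$ costs $\del(\beta)$, and an unpaired character $\alpha$ of $Q$ costs $\ins(\alpha)$. All costs are nonnegative. They are \emph{uniform} if $\ins$ and $\del$ are constant functions and $\sub(\beta,\alpha)$ depends only on whether $\alpha=\beta$. \emph{Edit distance} is the uniform case in which a match costs $0$ and everything else costs $1$. Given a regular expression $R$ of length $m$ and a string $Q$ of length $n$, \textsc{Approximate Regular Expression Matching} is to compute the least cost of an alignment of $Q$ with a string specified by $R$. Exact matching asks whether the edit distance is zero.

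For exact matching, the $O(nm)$ time of Thompson's algorithm~\cite{Tho68} has been reduced several times. Myers~\cite{Mye92} saved a factor $\log n$ by tabulation. Bille~\cite{Bil06} used word-level parallelism to save a factor $w/\log w$ in $O(m)$ space, where $w$ is the word length. Bille and Thorup~\cite{BT09} saved a factor $\log^{3/2}n/\log\log n$, and Bille and G{\o}rtz~\cite{BG26} recently reached $O(nm\log\log n/\log^2 n+n)$ time with $O(mn^\varepsilon)$ space. Reductions from orthogonal vectors~\cite{BI16} and formula satisfiability~\cite{AB18} indicate that only polylogarithmic savings are possible.

Little of this progress has carried over to approximate matching. Myers and Miller~\cite{MM89} gave an algorithm with $O(nm)$ time and $O(m)$ space in 1989. Wu, Manber, and Myers~\cite{WMM95} showed how to test whether the edit distance is at most $d$ with a speedup of $\log n/\log(d+2)$. Navarro~\cite{Nav04} gave a similar result for integer costs, and Bille and Farach-Colton~\cite{BFC08} reduced the space. These speedups disappear when $d=n^{\Omega(1)}$. Bit-parallel edit distance algorithms that do not depend on $d$ are known for acyclic automata~\cite{RMM19}, but their speedup does not extend to cycles. To our knowledge, no $o(nm)$ bound has been known for all expressions and all distances, even with unit costs.

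We work on a unit-cost RAM with $w\ge\log(n+m)$ and the usual instructions, including multiplication. A character fits in a word, and the read-only input is not counted as space. Real costs occupy one cell each and are only added, subtracted, and compared. If the costs are integers of $O(w)$ bits, then so are all values derived from them, and the ordinary word RAM suffices. Our result is the following.

\begin{theorem}\label{thm:main}
Suppose that the alphabet has constant size or that the costs are uniform. For any constant $\varepsilon>0$, \textsc{Approximate Regular Expression Matching} for an expression of length $m$ and a string of length $n$ can be solved deterministically in
\begin{equation*}
\begin{cases}
O\big(nm\frac{(\log\log n)^3}{\log^2 n}+n\big) \text{ time} & \text{and $O(mn^{\varepsilon})$ space, or}\\[2pt]
O\big(nm\frac{\log^4 w}{w}+n\log w+mw^{O(1)}\big) \text{ time} & \text{and $O(m)$ space.}
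\end{cases}
\end{equation*}
The hidden constants do not depend on the values of the costs.
\end{theorem}

Up to factors polynomial in $\log\log n$ and $\log w$, approximate matching thus admits both the speedup of~\cite{BG26} and the linear-space speedup of~\cite{Bil06}. For $d=n^{\Omega(1)}$ the first bound improves on earlier work by almost $\log^2 n$, and for constant $d$ by almost $\log n$. We do not improve the bounds for exact matching.

The theorem also applies to the alignment of two strings of length $n$ over an alphabet of constant size. Here the method of Masek and Paterson~\cite{MP80} takes $O(n^2/\log^2n)$ time on a unit-cost RAM, provided that the costs are small integer multiples of one number. They showed that their method fails without such a condition. For unrestricted costs, the best bound we know of is the $O(n^2/\log n)$ of Crochemore, Landau, and Ziv-Ukelson~\cite{CLZ03}. Theorem~\ref{thm:main} gives $O(n^2(\log\log n)^3/\log^2n)$.

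The obstacle in both settings is the size of the numbers. Tables and word-level parallelism need a representation with few bits per state. For two strings and unit costs it suffices to store differences between neighboring states. In an automaton these differences are unbounded, for example between the two branches of a union. With unrestricted costs they take unboundedly many values even for strings. We store neither values nor differences. Instead, we show that within a small part of the automaton and a short part of the text, all costs and incoming values can be replaced by integers of $O(\log\log n)$ bits without changing which paths are cheapest. This refines the Diophantine approximation method of Frank and Tardos~\cite{FT87}. The replacement requires all incoming values in advance, whereas stars make the parts of the automaton depend on each other cyclically. We break these dependencies by divide and conquer over the text, in the manner of on-line multiplication~\cite{FS74}. What remains is a problem on small integers, to which we adapt the separator idea of~\cite{Bil06} and the tabulation of~\cite{BT09,BG26}.

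The hidden constants grow quickly with the number of distinct costs, so the results are theoretical.

Sec.~\ref{sec:regex} recalls Thompson's automaton and its alignment graph. Sec.~\ref{sec:numbers} shows how to shrink the numbers, and Sec.~\ref{sec:reduction} reduces the problem to small automata with small integer weights. Secs.~\ref{sec:simple} and~\ref{sec:tables} solve the reduced problem in two ways, giving the two bounds of Theorem~\ref{thm:main}. Sec.~\ref{sec:remarks} contains remarks and open problems.

\section{Regular Expressions and Alignment Graphs}\label{sec:regex}
Regular expressions are built from characters and the empty string $\epsilon$ by concatenation, union, and star. The length $m$ of $R$ is the number of nodes in its parse tree $T(R)$. We use the version of Thompson's automaton $N(R)$ from~\cite{Bil06}. Each node $v$ of $T(R)$ has two states $\theta_v$ and $\phi_v$, and it \emph{creates} the following transitions.
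\begin{itemize}
\item A leaf creates $(\theta_v,\phi_v)$, labeled with its character or with $\epsilon$.
\item A concatenation with children $u,u'$ creates the $\epsilon$-transitions $(\theta_v,\theta_u)$, $(\phi_u,\theta_{u'})$, $(\phi_{u'},\phi_v)$.
\item A union with children $u,u'$ creates the $\epsilon$-transitions $(\theta_v,\theta_u)$, $(\theta_v,\theta_{u'})$, $(\phi_u,\phi_v)$, $(\phi_{u'},\phi_v)$.
\item A star with child $u$ creates the $\epsilon$-transitions $(\theta_v,\theta_u)$, $(\theta_v,\phi_v)$, $(\phi_u,\phi_v)$, $(\phi_u,\theta_u)$.
\end{itemize}
The states of the root are written $\theta$ and $\phi$. The paths from $\theta$ to $\phi$ spell exactly the strings specified by $R$. Note that a transition with exactly one endpoint in the subtree of $v$ is incident with $\theta_v$ or $\phi_v$.

The \emph{alignment graph} $H$ has a node $(i,q)$ for each $0\le i\le n$ and each state $q$. The nodes with first coordinate $i$ form \emph{layer} $i$. There are three kinds of edges.
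\begin{itemize}
\item Each state $q$ gives \emph{insertion edges} $(i-1,q)\to(i,q)$ of weight $\ins(Q[i])$.
\item Each transition $(p,q)$ labeled $\beta\in\Sigma$ gives \emph{substitution edges} $(i-1,p)\to(i,q)$ of weight $\sub(\beta,Q[i])$.
\item Each transition $(p,q)$ labeled $\beta\in\Sigma\cup\{\epsilon\}$ gives edges $(i,p)\to(i,q)$ of weight $\del(\beta)$, where $\del(\epsilon)=0$.
\end{itemize}
Let $D(v)$ be the distance from $(0,\theta)$ to $v$. A path from $(0,\theta)$ to $(n,\phi)$ describes a string specified by $R$ together with an alignment of it to $Q$, and conversely. Hence the answer is $D(n,\phi)$~\cite{MM89}. Under the assumptions of Theorem~\ref{thm:main} the edges have only $s=O(1)$ possible weights. We list them, including $0$, in a vector $c=(c_1,\dots,c_s)$.

A \emph{cluster} is a connected set of nodes of $T(R)$. We use the following tree partition.
\begin{lemma}[Frederickson~\cite{Fre97}; see also~\cite{BT09,BG26}]\label{lem:partition}
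Given a rooted binary tree with $m$ nodes and an integer $x\ge2$, we can partition the tree in $O(m)$ time into $O(\ceil{m/x})$ clusters, each with at most $x$ nodes and at most two child clusters.
\end{lemma}
The \emph{piece} $P$ of a cluster $C$ consists of the transitions created by nodes of $C$, and the states of the nodes of $C$ and of their children. Its size $|P|$ is its number of states. Its \emph{ports} are the states of the root of $C$ and of the children that lie outside $C$. A \emph{port node} is a node $(i,q)$ where $q$ is a port. Let $H_P$ be the subgraph of $H$ given by the states and transitions of $P$. For an interval $I=[i,j]$ of layers, let $H_P[I]$ be the part of $H_P$ in these layers, and put $|I|=j-i$.

A partition of $T(R)$ gives a rooted tree of pieces. A state shared by two pieces is a port of both, and these pieces are parent and child. Every other state belongs to just one piece. Consequently,
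\begin{equation}\label{eq:segment}
\text{a path in $H$ with no port node in its interior lies in a single $H_P$.}
\end{equation}

For each piece $P$ we divide $\Sigma$ into $O(|P|)$ \emph{classes} such that characters in the same class give the same weights in $H_P$. For a constant alphabet each character is a class. For uniform costs each label occurring in $P$ is a class and the remaining characters form one more; this is the local alphabet idea of~\cite{BT09,BG26}. A deterministic dictionary~\cite{HMP01}, built in $O(|P|\log|P|)$ time and $O(|P|)$ space, returns the number of the class of a character in constant time.

\section{From Large to Small Numbers}\label{sec:numbers}
Suppose that some nodes of a small subgraph of $H$ carry real starting values $a_1,\dots,a_r$. A path from the $i$th such node has total cost $a_i+z\cdot c$, where $z$ counts its edges of each weight. Comparing two paths amounts to finding the sign of an expression $a_i-a_j+z\cdot c$ with a small integer vector $z$. We want small integers that give the same signs.

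The theorem of Frank and Tardos~\cite{FT87}, applied to all $r+s$ numbers, gives integers of $\mathrm{poly}(r)$ bits, which is too many. Moreover, the new weights would depend on the $a_i$, so we could not precompute tables for them. The next lemma applies their decomposition to $c$ alone and handles the $a_i$ by sorting.

\begin{lemma}\label{lem:numbers}
Let $s$ be a constant, $c\in\mathbb{R}^s$, and $B\ge2$ an integer. In $B^{O(1)}$ time and $O(1)$ space we can compute an integer $K=B^{O(1)}$ and a vector $\hat c\in\mathbb{Z}^s$ with $\|\hat c\|_\infty\le K$ such that the following holds. Given reals $a_1,\dots,a_r$ with $r\le B$, we can compute in $O(r\log B)$ time and $O(r)$ space integers $\hat a_1,\dots,\hat a_r\in[0,K]$ satisfying
\begin{equation*}
\sgn(a_i-a_j+z\cdot c)=\sgn(\hat a_i-\hat a_j+z\cdot\hat c)
\end{equation*}
for all $i,j$ and all $z\in\mathbb{Z}^s$ with $\|z\|_1\le B$.
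\end{lemma}
\begin{proof}
We use induction on the number of nonzero entries of $c$. If $c=0$, take $\hat c=0$ and $K=B$, and let $\hat a_i$ be the number of $a_j$ smaller than $a_i$.

Otherwise, let $\mu=\|c\|_\infty$. Dirichlet's theorem~\cite{Sch80} says that for any reals $\xi_1,\dots,\xi_s$ and any positive integer $t$ there are integers $1\le g\le t^s$ and $h_1,\dots,h_s$ with $|g\xi_k-h_k|\le1/t$ for all $k$. Apply it with $\xi_k=c_k/\mu$ and $t=2B^2$, finding $g$ by trying all candidates. Put
\begin{equation*}
e=gc-\mu h,\qquad\text{so that}\qquad\|e\|_\infty\le\mu/(2B^2).
\end{equation*}
If $c_k=0$ or $|c_k|=\mu$, then $g\xi_k$ is an integer and $e_k=0$. Thus $e$ has fewer nonzero entries than $c$. Let $K'$ and $\hat e$ be given by induction for $e$, and define
\begin{equation*}
U=(B+1)K'+1,\qquad \hat c=Uh+\hat e,\qquad K=U(gB^2+2).
\end{equation*}
Since $\|h\|_\infty\le g$, we have $\|\hat c\|_\infty\le K$. None of this depends on the $a_i$.

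Now let $a_1,\dots,a_r$ be given. Sort them, move the smallest to $0$, and shrink every gap between consecutive values that exceeds $(B+1)\mu$ to exactly $(B+1)\mu$. If this changes a difference $a_i-a_j$, then the old and the new difference have the same sign and both exceed $B\mu\ge|z\cdot c|$ in absolute value. So all signs in the lemma are preserved, and we may assume $0\le a_i\le B^2\mu$.

Write $ga_i=\mu A_i+f_i$ with an integer $0\le A_i\le gB^2$ and $0\le f_i<\mu$. On a circle of circumference $\mu$, the points $f_i$ leave a gap of length at least $\mu/B$. If this gap is not the one from the largest $f_i$ around to the smallest, replace $(A_i,f_i)$ by $(A_i+1,f_i-\mu)$ for all points above the gap. In either case we then have $|f_i-f_j|\le\mu-\mu/B$ for all $i,j$. In the identity
\begin{equation}\label{eq:real}
g\,(a_i-a_j+z\cdot c)=\mu\,(A_i-A_j+z\cdot h)+(f_i-f_j+z\cdot e),
\end{equation}
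the last term has absolute value at most $\mu-\mu/B+\mu/(2B)<\mu$. Obtain $\hat f_1,\dots,\hat f_r\in[0,K']$ from $f_1,\dots,f_r$ by induction, and set $\hat a_i=UA_i+\hat f_i\in[0,K]$. Then
\begin{equation}\label{eq:integer}
\hat a_i-\hat a_j+z\cdot\hat c=U\,(A_i-A_j+z\cdot h)+(\hat f_i-\hat f_j+z\cdot\hat e),
\end{equation}
and the last term has absolute value at most $(B+1)K'<U$. If the integer $A_i-A_j+z\cdot h$ is nonzero, it determines the sign of both \eqref{eq:real} and \eqref{eq:integer}. If it is zero, the two signs agree by induction.

There are at most $s$ inductive steps, so $K=B^{O(1)}$. All integer multipliers and quotients above are $B^{O(1)}$. By repeated doubling, each product or quotient involving a real therefore takes $O(\log B)$ additions, subtractions, and comparisons. Together with sorting, this gives $O(r\log B)$ time.
\end{proof}

\section{From Large to Small Automata}\label{sec:reduction}
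We now reduce the computation of $D(n,\phi)$ to computations on small pieces with small integer weights. The reduction has integer parameters $L$ and $y$ with $2\le L\le w$ and $1\le y\le L$.

\subsection{Groups and Windows}\label{sec:groups}
Let $X=L^4$. If $m\le X$, take all of $T(R)$ as one cluster. Otherwise, apply Lemma~\ref{lem:partition} to obtain $O(m/X)$ clusters with at most $X$ nodes. The resulting pieces are called \emph{groups}. Each has at most $2X+4$ states and at most $6$ ports, and their total size is $O(m)$.

Let $Y$ be $y$ times a power of two, with $L^3\le Y<2L^3$. Extend $Q$ with fewer than $Y$ arbitrary characters so that its length is divisible by $Y$. No edge leads to an earlier layer, so this does not change $D(n,\phi)$. An \emph{epoch} is an interval of layers $[kY,(k+1)Y]$, and a \emph{chunk} is an interval $[ky,(k+1)y]$. A \emph{window} is a union of consecutive chunks within an epoch. The \emph{code} of a chunk $J$ for a group $P$ is the sequence of classes of its $y$ characters. The code determines $H_P[J]$, and it can be computed in $O(y)$ time.

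For a group $P$ and a window $I$ we consider the following operation.
\begin{description}
\item[$\Propagate_P(I)$:] The input is a list of \emph{sources} $u$ with labels $\ell(u)$, and a list of \emph{targets}, both ordered by layer. Each source is a port node or lies in the first layer of $I$. Each target is a port node or lies in the last layer of $I$. For every target $v$, return the minimum of $\ell(u)+\dist_{H_P[I]}(u,v)$ over all sources $u$.
\end{description}
A \emph{simulation data structure} for $P$ supports an integer version of this operation. It is built for a fixed integer $V=L^{O(1)}$ and fixed positive integers $\bar c_1,\dots,\bar c_s<V$, and it uses the weight $\bar c_k$ in place of $c_k$. Its input labels are integers in $[0,V)$, and it reports any result larger than $V$, including $\infty$, as $V$.

\begin{lemma}\label{lem:propagate}
In $L^{O(1)}$ time we can choose $V$ and $\bar c_1,\dots,\bar c_s$ so that every $\Propagate$ operation with real labels and the true weights reduces to one integer $\Propagate$ operation and $O(\log L)$ time per source and target.
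\end{lemma}
\begin{proof}
Choose $B=O(L^7)$ such that $B\ge2(2X+4)(2L^3+1)$ and $B+1$ is a power of two. Then $H_P[I]$ has at most $B/2$ nodes. Take $K$ and $\hat c$ from Lemma~\ref{lem:numbers}. With $i=j$ and a unit vector $z$, that lemma shows $\hat c_k\ge0$. Define
\begin{equation*}
\Gamma=(B+1)^{s+1},\qquad\bar c_k=\Gamma\hat c_k+(B+1)^k,\qquad V=\Gamma\,(K(B+1)+1).
\end{equation*}
Discard sources with label $\infty$, and let $a_1,\dots,a_r$ be the remaining labels. Compute $\hat a_1,\dots,\hat a_r$, give the $i$th source the integer label $\Gamma\hat a_i+i$, and run the integer operation.

All weights are nonnegative, so in both versions the minima are attained by simple paths. A simple path from the $i$th source with $z_k$ edges of weight $c_k$ has $\|z\|_1\le B/2$. Its integer cost is
\begin{equation*}
\Gamma\,(\hat a_i+z\cdot\hat c)+\Big(i+\sum_{k=1}^sz_k(B+1)^k\Big).
\end{equation*}
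The second term is smaller than $\Gamma$, and the sum is smaller than $V$. So a target receives $V$ exactly when it is unreachable. Otherwise, the $s+1$ lowest digits of its result in base $B+1$ give $i$ and $z$ for a path that minimizes $\hat a_i+z\cdot\hat c$. For any other simple path to the target, with data $j$ and $z'$, we have $\|z-z'\|_1\le B$. Lemma~\ref{lem:numbers} then gives $a_i+z\cdot c\le a_j+z'\cdot c$. We return $a_i+z\cdot c$, which takes $O(\log B)$ additions.
\end{proof}

\subsection{Distances in a Tree of Graphs}
The next lemma is a weighted form of the bottom-up and top-down traversals in~\cite{BT09,BG26}. We use it here for groups and in Sec.~\ref{sec:tables} for smaller pieces.

Let $G$ be a union of graphs $G_A$ with nonnegative weights, one for each node $A$ of a rooted tree. Let $\overline G_A$ be the union of the graphs of $A$ and its descendants. Assume that any node that $\overline G_A$ shares with a graph outside this union belongs both to $G_A$ and to the graph of the parent of $A$. Each $G_A$ has a set $T_A$ of \emph{terminals}, which includes all nodes that $G_A$ shares with other graphs. Every terminal $v$ has a single label $\ell(v)$, initially $\ell_0(v)$. Define
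\begin{description}
\item[$\Relax(A)$:] For all $v\in T_A$ simultaneously, set $\ell(v):=\min_{u\in T_A}\big(\ell(u)+\dist_{\overline G_A}(u,v)\big)$.
\end{description}

\begin{lemma}\label{lem:twopass}
Execute $\Relax(A)$ for all $A$ bottom-up, and then for all $A$ top-down. Afterwards every terminal $v$ has label $\ell^*(v)=\min_u(\ell_0(u)+\dist_G(u,v))$, where $u$ ranges over all terminals.
\end{lemma}
\begin{proof}
Labels never increase, and they never drop below $\ell^*$. We first claim that after $\Relax(A)$ in the first pass,
\begin{equation}\label{eq:up}
\ell(v)\le\ell_0(u)+\dist_{\overline G_A}(u,v)\quad\text{for all $v\in T_A$ and all terminals $u$ in $\overline G_A$.}
\end{equation}
If $u$ is in $G_A$, then $u\in T_A$ and the claim is immediate. Otherwise $u$ is in $\overline G_C$ for a child $C$ of $A$. On a shortest path from $u$ to $v$ in $\overline G_A$, let $u'$ be the first node in $G_A$. The path up to $u'$ lies in $\overline G_C$, and $u'\in T_C\cap T_A$. By induction, $\ell(u')\le\ell_0(u)+\dist_{\overline G_C}(u,u')$ before $\Relax(A)$, and \eqref{eq:up} follows.

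In particular, the terminals of the root are correct after the first pass. Consider another $A$ in the second pass, a terminal $v\in T_A$, and a path attaining $\ell^*(v)$. If the path lies in $\overline G_A$, then $\ell(v)$ is correct by \eqref{eq:up}. Otherwise, let $u'$ be the head of its last edge outside $\overline G_A$. Then $u'$ is a terminal of both $A$ and its parent, so $\ell(u')$ is correct by induction. The rest of the path lies in $\overline G_A$, and hence $\Relax(A)$ makes $\ell(v)$ correct.
\end{proof}

\subsection{Simulating Large Automata}
We process the epochs from left to right. At the start of the epoch $[t,t+Y]$ we have labels $\lambda$ on layer $t$ such that
\begin{equation}\label{eq:epoch}
D(v)=\min_q\big(\lambda(t,q)+\dist_H((t,q),v)\big)\quad\text{for every node $v$ in layer $t$ or later.}
\end{equation}
For $t=0$ we take $\lambda(0,\theta)=0$ and all other labels $\infty$. For $t>0$ we take $\lambda=D$. With a single group, one $\Propagate$ operation gives the labels for the next epoch, and in the last epoch we add $(n,\phi)$ as a target. Assume from now on that there are several groups.

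The difficulty is that a shortest path may cross between groups many times during an epoch. Thus the values entering a group depend on the values that left it earlier. We resolve this by maintaining a label $\ell(v)$ for each port node $v$ in the epoch, initially $\infty$. To \emph{offer} a value to $v$ means to replace $\ell(v)$ by that value if it is smaller. Every value offered will be the length of a path from $(0,\theta)$, so $\ell(v)\ge D(v)$ at all times.

Call a window $I$ \emph{prepared} if for every port node $v$ in $I$ there is a port node $u$ in $I$ with
\begin{equation*}
\ell(u)+\dist_H(u,v)=D(v).
\end{equation*}
A prepared window remains prepared when labels decrease. For a prepared window $I$ consisting of a power of two chunks, define
\begin{description}
\item[$\Solve(I)$:] \mbox{}
\begin{enumerate}
\item If $I$ is a chunk, set $\ell(v):=\min_u(\ell(u)+\dist_H(u,v))$ for all port nodes $v$ in $I$, where $u$ ranges over the port nodes in $I$, and return.
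\item Split $I$ into equal halves $I_1$ and $I_2$, which share the middle layer. Call $\Solve(I_1)$.
\item For each group $P$, run $\Propagate_P(I)$ with its port nodes in $I_1$ as sources and its port nodes in $I_2$ as targets. Offer the results to the targets.
\item Call $\Solve(I_2)$.
\end{enumerate}
\end{description}

\begin{lemma}\label{lem:solve}
If $I$ is prepared, then after $\Solve(I)$ we have $\ell(v)=D(v)$ for all port nodes $v$ in $I$.
\end{lemma}
\begin{proof}
For a chunk this is the definition of being prepared. Otherwise $I_1$ is prepared, since no edge leads to an earlier layer. By induction, step 2 makes all labels in $I_1$ correct. It remains to show that $I_2$ is prepared after step 3.

Let $v$ be a port node in $I_2$. If $v$ is in the middle layer, take $u=v$. Otherwise, choose $u$ in $I$ with $\ell(u)+\dist_H(u,v)=D(v)$. If $u$ is in $I_2$, we are done. If not, consider a shortest path from $u$ to $v$. Let $u'$ be its last port node in $I_1$, and let $u''$ be its next port node, which is in $I_2$. We have $\ell(u')=D(u')$ and $D(u')+\dist_H(u',v)=D(v)$. By \eqref{eq:segment}, the part from $u'$ to $u''$ lies in one group. So step 3 offers $u''$ a value of at most $D(u')+\dist_H(u',u'')$. It follows that $\ell(u'')+\dist_H(u'',v)=D(v)$.
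\end{proof}

An epoch $I$ is now processed in three steps.
\begin{enumerate}
\item[(a)] For each group, propagate the labels $\lambda$ from the first layer to all its port nodes in $I$, and offer the results.
\item[(b)] Call $\Solve(I)$.
\item[(c)] For each group, propagate to the last layer, using as sources the port nodes with labels $\ell$ and the other nodes of the first layer with labels $\lambda$.
\end{enumerate}
To see that $I$ is prepared after (a), take a port node $v$ and a path attaining the minimum in \eqref{eq:epoch}. Let $u$ be the first port node on this path. By \eqref{eq:segment}, the path up to $u$ lies in one group, so (a) gives $\ell(u)+\dist_H(u,v)=D(v)$. By Lemma~\ref{lem:solve}, all port labels are correct after (b). For any other node $v$ in the last layer, again take a path attaining \eqref{eq:epoch}. Its part after the last port node, or all of it if there is no port node, lies in the group of $v$. So (c) computes $D(v)$. The answer $D(n,\phi)$ is a port label in the last epoch.

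It remains to implement step 1 of $\Solve$. For each group $P$ and each possible code of a chunk $J$, we precompute the real distances in $H_P[J]$ between the $O(y)$ port nodes of $P$, using Dijkstra's algorithm. There are $O(|P|)^y$ codes. This takes $mL^{O(y)}$ time and space in total, and only $O(m)$ space if $y=1$.

Given a chunk, let $G_P$ be the complete directed graph on the port nodes of $P$ with these distances as weights, and let all its nodes be terminals. By \eqref{eq:segment}, the union of the graphs $G_P$ has the same distances between port nodes as $H$. We compute the distances in $\overline G_P$ between the terminals of $P$ bottom-up. For this we add to $G_P$ the distances already computed for each child between the shared nodes, and run the Floyd--Warshall algorithm. Then we apply Lemma~\ref{lem:twopass}. The time is $O(y^3)$ per group and chunk. We arrive at the following reduction.

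\begin{lemma}\label{lem:reduction}
Suppose that every group $P$ has a simulation data structure that handles a window $I$ with $M$ sources and targets in $O((\rho|P|+\tau)|I|+M)$ time, where $\rho\le L$ and $1\le\tau\le L$. Apart from building and storing these structures, \textsc{Approximate Regular Expression Matching} can be solved in time
\begin{equation*}
O\big(nm(\rho\log L+L^{-2})+n\tau+mL^{O(y)}\big).
\end{equation*}
The space is $mL^{O(y)}$ in general and $O(m)$ if $y=1$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:propagate} for every $\Propagate$ operation. The preprocessing and the fewer than $Y$ added layers cost $mL^{O(y)}$. Sources and targets in the first and last layers of epochs cost $O(m\log L)$ per epoch, which is $O(m/L^2)$ per layer. With one group, the remaining time is $O(\rho m+\tau)$ per layer.

With several groups, the recursion of $\Solve$ has $O(\log L)$ levels. The windows on one level have total length $Y$, and a window $I$ contains $O(|I|)$ port nodes of each group. Hence the time for a group $P$, per layer, is
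\begin{equation*}
O\big((\rho|P|+\tau+\log L)\log L+y^2\big)=O(\rho|P|\log L+L^2).
\end{equation*}
There are $O(m/L^4)$ groups of total size $O(m)$, which gives the time bound.

Besides the precomputed distances, we store $O(m)$ labels for the first and last layers of the current epoch. With several groups we also store $O(Y+y^2)=O(X)$ numbers per group, which is $O(m)$ in total.
\end{proof}

\section{A Simple Algorithm}\label{sec:simple}
Our first simulation data structure processes one layer at a time with word-level parallelism. Set $L=w$ and $y=1$. A \emph{packed vector} stores integers up to $2V$ in consecutive fields of $b=O(\log w)$ bits, each with a spare bit. On vectors with $E$ fields, shifting, masking, and fieldwise addition, minimum, and equality tests take $O(\ceil{Eb/w})$ time~\cite{AH97}.

Fix a group $P$. Let $F$ be a list of $E$ edges on the states of $P$ with weights in $[0,V]$, such that every state is the head of an edge and the tail of an edge. To \emph{apply} $F$ to a vector of labels $\ell$ means to compute, for all states $q$,
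\begin{equation*}
\ell'(q)=\min\Big(V,\ \min_{(p,q)\in F}\big(\ell(p)+\mathrm{weight}(p,q)\big)\Big).
\end{equation*}

This takes $O(\ceil{Eb/w}\log E)$ time when the endpoints of the edges are fixed in advance. Give each edge a field and order the edges by tail, so that the edges with a common tail form a run. We proceed as follows.
\begin{enumerate}
\item Move each label to the first field of its run, and copy it to the rest of the run. In round $k=0,1,\dots$, a field whose offset in its run is in $[2^k,2^{k+1})$ copies the field $2^k$ places before it.
\item Add the vector of weights, and rearrange the fields into runs by head.
\item In round $k=0,1,\dots$, let each field take the minimum with the field $2^k$ places after it, if that is in the same run. After $\ceil{\log E}$ rounds, the first field of each run holds the minimum of the run.
\item Move these fields back to the order of the states, and take the minimum with $V$.
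\end{enumerate}
The three rearrangements are fixed permutations. After padding to a power of two, each is realized by a Bene\v{s} network~\cite{Ben64} with $O(\log E)$ stages, and each stage swaps selected pairs of fields at a common distance. So every stage and every round needs a constant number of vector operations with precomputed masks.

The edges between consecutive layers form one such list. Paths within a layer can be long, and we shorten them with the recursive separators used in~\cite{Bil06}. Let $d(p,q)$ be the distance from $p$ to $q$ within one layer of $H_P$, under the integer weights. It is the same for all layers.

\begin{lemma}\label{lem:shortcuts}
There is a list $F$ of $O(|P|\log|P|)$ edges such that applying $F$ twice to labels $\ell$ gives each state $q$ the label $\min(V,\min_p(\ell(p)+d(p,q)))$.
\end{lemma}
\begin{proof}
The states of $P$ are the states of a connected set of parse tree nodes. We split this set recursively. If a set has one node, its two states are its \emph{separators}. Otherwise, remove a tree edge so that each of the two parts has at most $5/6$ of the nodes, and let the separators be the two states of the lower endpoint of this edge. Such an edge exists in any binary tree with at least two nodes. The recursion has depth $O(\log|P|)$.

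For each set, each of its separators $r$, and each of its states $q$, put the edges $(q,r)$ and $(r,q)$ in $F$, with weights $\min(V,d(q,r))$ and $\min(V,d(r,q))$. Add a loop of weight $0$ at every state. By the triangle inequality, no two-edge path from $p$ to $q$ in $F$ has weight below $\min(V,d(p,q))$.

Conversely, take a shortest path from $p$ to $q$ and the smallest set in the recursion that contains all its states. Either this set has one node, or the path has a transition between its two parts. In both cases the path visits a separator $r$ of the set. Then $d(p,q)=d(p,r)+d(r,q)$, and $F$ contains $(p,r)$ and $(r,q)$.
\end{proof}

To execute $\Propagate$, start with all labels equal to $V$ and do the following for each layer of the window.
\begin{enumerate}
\item Unless this is the first layer, apply the list of insertion and substitution edges entering the layer.
\item For each source in the layer, replace its field by its input label if that is smaller.
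\item Apply the list of Lemma~\ref{lem:shortcuts} twice, and read the labels of the targets in the layer.
\end{enumerate}
By induction on the layers, this computes the required minima, capped at $V$.

Only the weights in step 1 depend on the text. For a constant alphabet we store one weight vector per character. For uniform costs we store the class numbers of the transition labels in a packed vector. We copy the class of the current character into all fields by doubling, and use a fieldwise equality test to choose between the weights for a match and a mismatch.

Both lists have $E=O(|P|\log|P|)$ edges, and $\log|P|=O(\log w)$. A layer therefore takes $O(|P|\log^3w/w+\log w)$ time. The masks and weights occupy $O(\ceil{Eb/w}\log E)=O(|P|)$ words. They can be computed in $w^{O(1)}$ time. The working arrays for this hold $O(E\log E)$ numbers of $O(\log w)$ bits, so in packed form they also fit in $O(|P|)$ words. We have shown:

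\begin{lemma}\label{lem:simple}
For $L=w$ and $y=1$, every group $P$ has a simulation data structure with $\rho=\log^3w/w$ and $\tau=\log w$ that uses $O(|P|)$ space and $w^{O(1)}$ preprocessing time.
\end{lemma}
With Lemma~\ref{lem:reduction}, this proves the second bound of Theorem~\ref{thm:main}.

\section{Processing Many Layers at Once}\label{sec:tables}
The previous algorithm touches every state in every layer, which limits its speedup to about $w$. We now handle a whole chunk for many states with one table lookup. As in~\cite{BG26}, the tables are specific to the given expression. Set
\begin{equation*}
L=\ceil{\log n}\qquad\text{and}\qquad y=\floor{\gamma\log n/\log\log n},
\end{equation*}
where $\gamma>0$ is a small constant chosen below. We may assume $y\ge2$, since for bounded $n$ the algorithm of~\cite{MM89} suffices. A label in $[0,V]$ has $b=O(\log\log n)$ bits, and the constant here does not depend on $\gamma$.

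\subsection{Micro Pieces and Their Tables}
Fix a group $P$, and apply Lemma~\ref{lem:partition} with parameter $y$ to its cluster. This gives a tree of $O(\ceil{|P|/y})$ \emph{micro pieces}. A micro piece has at most two children in the group and at most two in other groups. So it has $O(y)$ states and at most $10$ ports. Every port of $P$ is a port of some micro piece.

For a chunk $J$ and a micro piece $A$, let $G_A=H_A[J]$ with the integer weights. Let $T_A$ consist of the nodes of $G_A$ in the first and last layers of $J$, together with the port nodes of $A$. Then $|T_A|=O(y)$. The union of these graphs is $H_P[J]$, and they satisfy the assumptions of Lemma~\ref{lem:twopass}.

The graph $\overline G_A$ is determined by $A$ and the code of $J$ for $P$. Hence the result of $\Relax(A)$ is determined by $A$, the code, and the labels on $T_A$. Since $\Relax$ never increases a label, it maps labels in $[0,V]$ to labels in $[0,V]$. For each $A$ we tabulate it for all codes and all such labels. The index and the entry have $O(y\log L+yb)=O(\gamma\log n)$ bits. An entry can be computed in $L^{O(1)}$ time, because $\overline G_A$ has $L^{O(1)}$ nodes. The tables for all groups thus take $mn^{O(\gamma)}$ time and space.

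\subsection{The Simulation Data Structure}
For each port of a micro piece we keep one word with its $y+1$ labels in the current chunk. A port shared by two micro pieces has just one such word. For each micro piece we keep two more words, with the labels of its other states in the first and in the last layer. The labels on $T_A$ are then stored in at most $12$ words. To execute $\Relax(A)$ we concatenate their contents with the code, look up the result, and distribute it back to these words. This takes constant time.

To execute $\Propagate$, start with all labels equal to $V$ and do the following for each chunk of the window.
\begin{enumerate}
\item Unless this is the first chunk, move the labels of the last layer to the first layer and reset all other labels to $V$.
\item Compute the code of the chunk. For each source in the chunk, replace its label by its input label if that is smaller.
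\item Perform the two passes of Lemma~\ref{lem:twopass}, and read the labels of the targets in the chunk.
\end{enumerate}
All sources and targets are terminals. Moreover, a path from a source in an earlier chunk must pass through the first layer of the current chunk, and all nodes of that layer are terminals. By Lemma~\ref{lem:twopass} and induction on the chunks, step 3 therefore leaves every terminal with its required minimum, capped at $V$.

A chunk takes $O(y)$ time for its code, constant time per micro piece, and constant time per source and target. Apart from sources and targets, this is $O(|P|/y^2+1)$ time per layer. Thus:

\begin{lemma}\label{lem:tables}
For $L$ and $y$ as above, every group has a simulation data structure with $\rho=1/y^2$ and $\tau=1$. Together these structures use $mn^{O(\gamma)}$ space and preprocessing time.
\end{lemma}

We have $L^{O(y)}=n^{O(\gamma)}$. Choose $\gamma$ so that this quantity and the factor $n^{O(\gamma)}$ in Lemma~\ref{lem:tables} are both $O(n^{\min(\varepsilon,1/2)})$. Lemma~\ref{lem:reduction} then gives $O(mn^\varepsilon)$ space and time
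\begin{equation*}
O\left(nm\frac{\log L}{y^2}+n+m\sqrt n\right)=O\left(nm\frac{(\log\log n)^3}{\log^2n}+n\right).
\end{equation*}
This proves the first bound and completes the proof of Theorem~\ref{thm:main}.

\section{Remarks and Open Problems}\label{sec:remarks}
The algorithms also search for approximate occurrences of $R$ in $Q$. If the insertion edges of $\theta$ are given weight $0$, then $D(i,\phi)$ is the least cost over all substrings of $Q$ that end at position $i$. With several groups these values are already computed as port labels. With one group we request them as targets, which adds $O(n\log L)$ time.

For the global alignment of two strings, the costs need not be nonnegative. Adding $\kappa$ to every insertion and deletion cost and $2\kappa$ to every substitution cost changes the cost of all alignments by the same amount. So Theorem~\ref{thm:main} also covers similarity scores of either sign.

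Exact matching is a special case of our problem. A speedup beyond $\log^2n$ would therefore improve on~\cite{BG26}, and a speedup of $\log^{7+\varepsilon}n$ would refute the formula satisfiability hypothesis of~\cite{AB18}. Of the three factors $\log\log n$ in our first bound, two come from the choice of $y$ and one from the recursion in $\Solve$. We do not know whether they can be removed, or whether the same time can be achieved in $O(m+n^\varepsilon)$ space.

Finally, Lemma~\ref{lem:numbers} needs a bounded number of distinct weights. This excludes position-specific scores, where each character of the expression has its own costs, as in profile hidden Markov models. Whether a speedup close to $\log^2n$ is possible for them remains open.

\end{document}
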